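\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
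\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}

\title{Elliptic genera of Pfaffian double mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Dual linear sections of Pfaffian varieties give pairs of
  Calabi--Yau varieties, in general singular, called Pfaffian double
  mirrors. We prove that the two members of each pair have the same
  singular elliptic genus, and that it is a weak Jacobi form with
  integer coefficients. The equality extends to intersections of joins
  of Pfaffian varieties and, at roots of unity, to sections which are
  not Calabi--Yau. It follows from a duality formula for the
  equivariant elliptic classes of Pfaffian cones.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{}

Fix $\tau$ in the upper half plane, and put $\Lambda \coloneqq \bZ +
\bZ\tau$, $q \coloneqq e^{2\pi i\tau}$ and $y \coloneqq e^{2\pi i z}$.
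The theta function
\[ \theta(u) \coloneqq (e^{\pi i u} - e^{-\pi i u}) \prod_{j > 0} (1 - q^j e^{2\pi i u})(1 - q^j e^{-2\pi i u}) \]
is odd and entire, and its zeros are simple and lie exactly at
$\Lambda$. For $a > 0$ let
\[ f_a(u) \coloneqq \frac{\theta(u - az)\,\theta(z)}{\theta(u)\,\theta(az)}, \qquad f(u) \coloneqq f_1(u) = \frac{\theta(u - z)}{\theta(u)}. \]
We will repeatedly use the identities
\begin{equation} \label{eq:f}
  f_a(u + 1) = f_a(u), \quad f_a(u + \tau) = y^a f_a(u), \quad f(u) f(z - u) = 1, \quad f(z) = 0.
\end{equation}
The {\it elliptic genus} of a smooth projective $d$-fold $Z$ with
Chern roots $\xi_i$ is $\int_Z \prod_i \xi_i f(\xi_i)$. Its value at
$q = 0$ is $y^{-d/2} \sum_p (-y)^p \chi(Z, \Omega^p)$.

\subsection{}
\label{sec:singular}

Let $X$ be normal and log terminal. Choose a log resolution
$\pi\colon Z \to X$ and write
\[ K_Z = \pi^* K_X + \sum_j (a_j - 1) D_j, \qquad a_j > 0, \]
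where $\sum_j D_j$ has simple normal crossings. The $a_j$ are the {\it
  log discrepancies}. The {\it elliptic class} of the resolution is
\begin{equation} \label{eq:class}
  \cE(Z) \coloneqq \prod_i \xi_i f(\xi_i) \prod_j \frac{f_{a_j}(D_j)}{f(D_j)}.
\end{equation}
For projective $X$, Borisov and Libgober \cite{BL03} proved that
\[ \Ell(X) \coloneqq \int_Z \cE(Z) \]
does not depend on the resolution. They also proved that if $K_X$ is
trivial, then $\Ell(X)$ transforms as a Jacobi form, of weight $0$ and
index $\frac12 \dim X$ in our normalization. In general this {\it
  singular elliptic genus} is only meromorphic in $z$, because of the
denominators $\theta(a_j z)$.

\subsection{}
\label{sec:double-mirrors}

Let $V$ be a vector space of odd dimension $n = 2k + 2l + 1$, and let
\[ P_k(V) \subset \wedge^2 V \]
be the cone of tensors of rank at most $2k$. For a general subspace $W
\subset \wedge^2 V^\vee$, put
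\[ X_W \coloneqq \bP\big(P_k(V) \cap W^\perp\big), \qquad Y_W \coloneqq \bP\big(P_l(V^\vee) \cap W\big). \]
If $k, l \ge 1$ and $\dim W = kn$, both are Calabi--Yau varieties of
dimension $2kl - 1$, called {\it Pfaffian double mirrors}. The case
$(k, l) = (1, 2)$ is R{\o}dland's pair of threefolds \cite{Ro00},
which are derived equivalent but not birational \cite{BC09, Ku06}. In
higher dimensions they are usually singular.

Double mirrors should define the same superconformal field theory up
to deformation \cite{HT07, Ho13}, so they are expected to have the
same stringy Hodge numbers and the same elliptic genus. The first
equality is a theorem of Borisov and Libgober \cite{BL19}. It gives
the $q = 0$ term of the second, which to our knowledge has remained
open. We prove the second equality, in the following more general
setting.

\subsection{}
\label{sec:setup}

\begin{definition}
  A {\it Pfaffian cone} $C \subset U$ is a finite product of cones of
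  the two types below. Each has a {\it dual} $C^\vee \subset U^\vee$
  and an {\it index} $\kappa(C)$.
  \begin{enumerate}
  \item A linear subspace $L \subset U$, with dual $L^\perp$ and index
    $\dim L$.
  \item The cone $P_k(V) \subset \wedge^2 V$, where $\dim V = n = 2k +
    2l + 1$ and $k, l \ge 0$, with dual $P_l(V^\vee)$ and index $kn$.
  \end{enumerate}
  The dual of a product is the product of the duals, and its index is
  the sum of the indices.
\end{definition}

Thus $\bP(C)$ is a join of Pfaffian varieties and linear spaces, and
$\kappa(C) + \kappa(C^\vee) = \dim U$.

Take two Pfaffian cones $C_1, C_2$ whose ambient spaces have the same
dimension. Identify these spaces with one space $U$ by a general
linear isomorphism, and set
\[ X \coloneqq \bP(C_1 \cap C_2), \qquad Y \coloneqq \bP(C_1^\vee \cap C_2^\vee), \qquad \nu \coloneqq \kappa(C_1) + \kappa(C_2) - \dim U. \]
By Lemma~\ref{lem:transversal}, $X$ and $Y$ are log terminal, with
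$K_X = \cO(-\nu)$ and $K_Y = \cO(\nu)$.

\subsection{}

\begin{theorem}[Main theorem] \label{thm:main}
  The functions $\Ell(X)$ and $\Ell(Y)$ are entire in $z$, and their
  $q$-coefficients lie in $\bZ[y^{\pm 1/2}]$. Moreover
  \[ \Ell(X) = \Ell(Y) \]
  in each of the following cases:
  \begin{enumerate}
  \item (Calabi--Yau) $\nu = 0$ and $z$ is arbitrary;
  \item (Level $N$) $N > 1$ divides $\nu$, and $y \neq 1$ is an $N$-th
    root of unity.
  \end{enumerate}
\end{theorem}

In the second case $X$ and $Y$ may have different dimensions, and one
of them may be empty.

\subsection{}

\begin{corollary} \label{cor:double-mirrors}
  For all $k, l \ge 1$, the Pfaffian double mirrors of
  \S\ref{sec:double-mirrors} satisfy
  \[ \Ell(X_W) = \Ell(Y_W). \]
  This function is a weak Jacobi form of weight $0$ and index $kl -
  \frac12$ with integer Fourier coefficients.
\end{corollary}

This and other special cases are described in
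\S\ref{sec:linear-sections} and \S\ref{sec:joins}.

\subsection{}

The proof has a local part and a global part. To a Pfaffian cone $C
\subset U$ we attach a function $E_C(t)$, its elliptic genus taken
equivariantly for the scaling action. The local part, in
\S\ref{sec:duality}, is the duality formula
\[ E_C(t) = E_{C^\vee}(z - t)\, f(t)^{\dim U}. \]
For $P_k(V)$ we prove it equivariantly for the maximal torus of
$\GL(V)$. Both sides then have only simple poles, and their residues
satisfy the same recursion.

The global part is in \S\ref{sec:residues}. The function $E_{C_1}
E_{C_2} f^{-\dim U}$ has at most two poles modulo $\Lambda$. Its
residue at $t = 0$ computes $\Ell(X)$ and, by duality, its residue at
$t = z$ computes $-\Ell(Y)$. When $y^\nu = 1$ the function is
elliptic, so the two residues add up to zero.

\subsection{}

The argument of \cite{BL19} cuts an incidence variety into locally
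trivial fibrations, an operation with which the elliptic genus is not
compatible. Rennemo and Segal \cite{RS19} proved that noncommutative
crepant resolutions of $X_W$ and $Y_W$ are derived equivalent, but
this is not known to imply equality of elliptic genera. The extension
from linear sections to joins and intersections is modeled on the
categorical results of \cite{JLX21, KP21}.

Our duality formula is a geometric counterpart of Hori's proposed
duality between $\Sp(2k)$ and $\Sp(2l)$ gauge theories \cite{Ho13}.
In physics, elliptic genera of gauge theories are computed by contour
integrals \cite{BEHT15}. We do not use those integrals, and work
directly with log resolutions.

Several of our tools come from earlier work. The resolution is by
complete skew forms, as in \cite{Th99, BL19}. Local equivariant
elliptic classes were developed by Waelder \cite{Wa08} and by
Rim\'anyi and Weber \cite{RW20}. Determining a symmetric function by a
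recursion at special points is the method of Korepin \cite{Ko82}.
Comparing two residues on the elliptic curve is the mechanism of the
Landau--Ginzburg formula for complete intersections \cite{MZ05}. The
use of roots of unity to make such an integrand elliptic goes back to
Hirzebruch \cite{Hi88}, and Liu \cite{Liu24} applied it to
wall-crossing between smooth varieties.

\subsection{Notation}

All varieties are complex. We allow $X$ and $Y$ to be disconnected or
empty; $\Ell$ is additive over components, and $\Ell(\emptyset) = 0$.
For a cone $C$, the space of lines in $C$ is $\bP(C)$. Equivariant
cohomology has complex coefficients and is completed with respect to
degree. We call $z$ {\it generic} if $z \notin \bQ + \bQ\tau$.

\section{Residues and proof of the main theorem}
\label{sec:residues}

\subsection{}
\label{sec:local-class}

Let $C \subset U$ be a Pfaffian cone, and put $M \coloneqq \dim U$. In
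\S\ref{sec:form} and Lemma~\ref{lem:resolution} we check the following
for $P_k(V)$. It is clear for linear subspaces, and passes to
products.
\begin{itemize}
\item $C$ is normal, and $K_C$ is trivialized by a form which is
  homogeneous of degree $\kappa(C)$. Hence $K_{\bP(C)} =
  \cO(-\kappa(C))$.
\item $C$ has a log resolution $\tilde C$, obtained by blowing up
  scaling-invariant centers, whose log discrepancies are positive
  integers.
\end{itemize}
We always use the resolution of Lemma~\ref{lem:resolution} for
$P_k(V)$, the identity for a linear subspace, and the product
resolution for a product.

Let $\bC^\times$ act by scaling, and let $t$ be the equivariant
parameter. The class \eqref{eq:class} makes sense equivariantly, and
$\pi\colon \tilde C \to U$ is proper. For generic $z$ define a Laurent
series $E_C(t)$ by
\begin{equation} \label{eq:EC}
  \pi_* \cE(\tilde C) = t^M E_C(t) \quad \text{in} \quad H^*_{\bC^\times}(U) = \bC[[t]].
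\end{equation}
Then $E_{C \times C'} = E_C E_{C'}$, and $E_L = f^{\dim L}$ for a
linear subspace $L$.

\subsection{}

\begin{proposition} \label{prop:local}
  Let $C \subset U$ be a Pfaffian cone.
  \begin{enumerate}
  \item \label{it:entire} $\theta(t)^M E_C(t)$ is the Taylor series in
    $t$ of an entire function of $(t, z) \in \bC^2$.
  \item \label{it:periodic} $E_C(t + 1) = E_C(t)$ and $E_C(t + \tau) =
    y^{\kappa(C)} E_C(t)$.
  \item \label{it:dual} $E_C(t) = E_{C^\vee}(z - t)\, f(t)^M$.
  \end{enumerate}
\end{proposition}

The proof occupies \S\ref{sec:duality}. In the rest of this section we
deduce the main theorem from it.

\subsection{}

Write $\bP \coloneqq \bP(U)$ and $X_i \coloneqq \bP(C_i)$. The
quotient $Z_i \coloneqq (\tilde C_i \setminus \pi^{-1}(0)) /
\bC^\times$ is a log resolution of $X_i$. Its divisors have the same
log discrepancies as their preimages in $\tilde C_i$. Let $p_i\colon
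Z_i \to \bP$ be the induced map.

\begin{lemma} \label{lem:transversal}
  The maps $p_1$ and $p_2$ are transverse, and $X = X_1 \cap X_2$ is
  normal with $K_X = \cO(-\nu)$. The fiber product $Z \coloneqq Z_1
  \times_\bP Z_2$ is a log resolution of $X$, whose divisors and log
  discrepancies are pulled back from $Z_1$ and $Z_2$.
\end{lemma}

\begin{proof}
  We follow Kleiman's argument \cite{Kl74}. Let
  \[ \cX \coloneqq \{(g, v_1, v_2) \in \GL(U) \times X_1 \times X_2 : v_1 = g v_2\}. \]
  Since $\GL(U)$ is transitive on $\bP$, the projection $\cX \to X_1
  \times X_2$ is smooth. So $\cX$ is normal with Cartier canonical
  class. The pullback $\cZ \to \cX$ of $Z_1 \times Z_2$ is a log
  resolution, with the pulled-back divisors and log discrepancies.

  The map $Z \to X$ is the fiber of $\cZ \to \cX$ over a general $g
  \in \GL(U)$. By generic smoothness, $\cZ$ and all strata of its
  divisor are smooth over a neighborhood of $g$. This gives
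  transversality and simple normal crossings. Normality, birationality
  and the discrepancy formula all pass to a general fiber in
  characteristic zero. Finally $K_X = (K_{X_1} + K_{X_2} - K_\bP)|_X$
  by adjunction.
\end{proof}

The same lemma applies to $Y$, because the inverse transpose of a
general $g$ is general. Passing to dual cones replaces $\nu$ by
$-\nu$.

\subsection{}

\begin{proposition} \label{prop:residue}
  Let $c \coloneqq \theta(-z)/\theta'(0)$. For generic $z$,
  \begin{equation} \label{eq:residue}
    \Ell(X) = \frac{1}{c} \Res_{t = 0} F(t)\, dt, \qquad F(t) \coloneqq \frac{E_{C_1}(t)\, E_{C_2}(t)}{f(t)^M}.
  \end{equation}
\end{proposition}

\begin{proof}
  The constant $c$ is the value of $u f(u)$ at $u = 0$, so it is the
  contribution of a trivial line bundle to \eqref{eq:class}. Restrict
  \eqref{eq:EC} to $U \setminus 0$, where $t$ becomes the hyperplane
  class $h \in H^2(\bP)$. The tangent bundle of $\tilde C_i \setminus
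  \pi^{-1}(0)$ descends to an extension of $T_{Z_i}$ by a trivial line
  bundle. Therefore
  \[ p_{i*} \cE(Z_i) = c^{-1} h^M E_{C_i}(h), \qquad \cE(\bP) = c^{-1} h^M f(h)^M. \]
  Here each right hand side means a power series in $t$ evaluated at
  $h$.

  By Lemma~\ref{lem:transversal}, $T_Z = T_{Z_1} + T_{Z_2} - T_\bP$ in
  K-theory, and $\cE(Z) = \cE(Z_1) \cE(Z_2) / \cE(\bP)$. Base change
  and the projection formula give
  \[ \Ell(X) = \int_\bP \frac{p_{1*}\cE(Z_1) \cdot p_{2*}\cE(Z_2)}{\cE(\bP)} = \frac{1}{c} \int_\bP h^M F(h). \]
  The last integral is the coefficient of $t^{M-1}$ in $t^M F(t)$.
\end{proof}

\subsection{}

\begin{lemma} \label{lem:holomorphic}
  $\Ell(X)$ is entire in $z$, and its $q$-coefficients lie in
  $\bZ[y^{\pm 1/2}]$. Formula \eqref{eq:residue} holds for all $z
  \notin \Lambda$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:local}\ref{it:entire}, the right hand side
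  of \eqref{eq:residue} is holomorphic for $z \notin \Lambda$. The
  left hand side is meromorphic, so they agree there.

  For $z \in \Lambda$, let $\lambda_i$ be the Chern roots of
  $T_Z(-\log D)$, where $D = \sum_j D_j$. In K-theory $T_Z = T_Z(-\log
  D) + \sum_j (\cO(D_j) - \cO)$, so
  \begin{equation} \label{eq:log-class}
    \cE(Z) = \prod_i \frac{\xi_i}{\theta(\xi_i)} \prod_i \theta(\lambda_i - z) \prod_j \frac{\theta(D_j - a_j z)}{\theta(-a_j z)}.
  \end{equation}
  The $j$-th factor of the last product has the form $1 + D_j g_j$,
  where $g_j$ has at most simple poles at $z \in \Lambda$. Expanding
  writes $\Ell(X)$ as a sum of integrals over the strata $D_J =
  \bigcap_{j \in J} D_j$, each containing $|J|$ factors $g_j$. On
  $D_J$ the bundle $T_Z(-\log D)$ has a trivial subbundle of rank
  $|J|$. This contributes $\theta(-z)^{|J|}$ and cancels the poles.
  Hence $\Ell(X)$ is entire.

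  By \eqref{eq:log-class} and Hirzebruch--Riemann--Roch, the
  $q$-coefficients of
  \[ y^{\dim X/2} \prod_j (1 - y^{a_j}) \cdot \Ell(X) \]
  lie in $\bZ[y^{\pm 1}]$. This series converges for small $|q|$,
  uniformly for $y$ near the unit circle. Since $\Ell(X)$ has no poles
  for any $q$, each coefficient is divisible by $\prod_j (1 -
  y^{a_j})$. That polynomial is monic up to sign, so the quotients
  have integer coefficients.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The first assertion is Lemma~\ref{lem:holomorphic}, applied to $X$
  and to $Y$. Let $F^\vee$ be the function in \eqref{eq:residue} for
  the dual cones. By Proposition~\ref{prop:local}\ref{it:dual} and
  \eqref{eq:f},
  \[ F(t) = E_{C_1^\vee}(z - t)\, E_{C_2^\vee}(z - t)\, f(t)^M = F^\vee(z - t). \]
  For $z \notin \Lambda$ it follows that
  \[ \Res_{t = 0} F\, dt = c \Ell(X), \qquad \Res_{t = z} F\, dt = -\Res_{s = 0} F^\vee(s)\, ds = -c \Ell(Y), \]
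  and $c \neq 0$.

  By Proposition~\ref{prop:local}\ref{it:entire}, all poles of $F$ lie
  in $\Lambda \cup (z + \Lambda)$. By
  Proposition~\ref{prop:local}\ref{it:periodic}, $F(t + 1) = F(t)$ and
  $F(t + \tau) = y^\nu F(t)$. If $y^\nu = 1$, then $F\,dt$ is a
  meromorphic form on $\bC/\Lambda$, and the residue theorem gives
  $\Ell(X) = \Ell(Y)$. This covers the level $N$ case, where $z \in
  \bQ \setminus \bZ$. It covers the Calabi--Yau case for $z \notin
  \Lambda$, and hence for all $z$ by continuity.
\end{proof}

\section{A duality formula for Pfaffian cones}
\label{sec:duality}

\subsection{}
\label{sec:form}

In this section $V$ has basis $e_1, \ldots, e_n$, with $n = 2k + 2l +
1$. The cone $P_k(V)$ is normal, because it is the quotient of
$\Hom(\bC^{2k}, V)$ by $\Sp(2k)$ \cite{DP76}. Its dimension is $k(2n -
2k - 1) = kn + 2kl$. The tensors of rank exactly $2k$ form one
$\GL(V)$-orbit. For $k \ge 1$ the complement of this orbit has
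codimension $4l + 3$.

Let $\omega$ have rank $2k$ and image $S \subset V$. The tangent space
to the orbit at $\omega$ is an extension of $S \otimes V/S$ by
$\wedge^2 S$. The stabilizer of $\omega$ acts on $S$ with determinant
one, so it acts on the determinant of the tangent space by
$\det_V^{2k}$. Since this character extends to $\GL(V)$, the orbit
carries a nowhere vanishing semi-invariant top form $\Omega$, which
trivializes $K_{P_k(V)}$. A scalar $\lambda \in \GL(V)$ acts on
$\wedge^2 V$ by $\lambda^2$ and has $\det^{2k} = \lambda^{2kn}$. So
$\Omega$ is homogeneous of degree $kn$.

\subsection{}

\begin{lemma} \label{lem:resolution}
  Let $\tilde P_k(V)$ be obtained from $P_k(V)$ by blowing up, in
  order, the strict transforms of $P_0(V), \ldots, P_{k-1}(V)$. This
  is a log resolution, and its $h$-th exceptional divisor has log
  discrepancy
  \[ a_h = (k - h + 1)(n - 2h + 2), \qquad 1 \le h \le k. \]
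\end{lemma}

\begin{proof}
  We use induction on $k$; the case $k = 0$ is a point. The blow-up of
  $\wedge^2 V$ at $P_0(V) = \{0\}$ is covered by charts indexed by
  pairs $i < j$. Let $V'$ be the span of the $e_m$ with $m \neq i, j$.
  The chart has coordinates $s, b_m, c_m \in \bC$ and $\eta \in
  \wedge^2 V'$, in which the blow-down map is
  \begin{equation} \label{eq:chart}
    \omega = s \Big( \big(e_i + \textstyle\sum_{m \neq i,j} b_m e_m\big) \wedge \big(e_j + \sum_{m \neq i,j} c_m e_m\big) + \eta \Big).
  \end{equation}
  For $s \neq 0$ we have $\rank \omega = 2 + \rank \eta$. So the
  strict transform of $P_h(V)$ meets the chart in $\bA^{2n-3} \times
  P_{h-1}(V')$, and the part of $\tilde P_k(V)$ over the chart is
  \begin{equation} \label{eq:chart-product}
    \bA^{2n - 3} \times \tilde P_{k-1}(V').
  \end{equation}
  The first exceptional divisor is $\{s = 0\}$ and the others come
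  from the second factor. By induction we have a log resolution.

  Let $\Omega'$ be the form on $P_{k-1}(V')$. The ratio of $\Omega$ to
  $ds \wedge \bigwedge_m (db_m \wedge dc_m) \wedge \Omega'$ is a unit
  on $\bC^\times \times \bA^{2n-4} \times P_{k-1}(V')$, hence a
  constant times a power of $s$. Scaling acts only on $s$, so this
  power is $s^{kn - 1}$. Thus $a_1 = kn$, and the other log
  discrepancies are those of $\tilde P_{k-1}(V')$.
\end{proof}

\subsection{}

Until \S\ref{prop:entire}, fix a generic $z$. Let $\sT \subset \GL(V)$
be the diagonal torus, acting on $e_i$ with weight $x_i$. The
directions $s, b_m, c_m, \eta_{mm'}$ in \eqref{eq:chart} have weights
\[ x_i + x_j, \qquad x_m - x_i, \qquad x_m - x_j, \qquad x_m + x_{m'} - x_i - x_j. \]
By \eqref{eq:chart-product} and induction, $\tilde P_k(V)$ has
finitely many $\sT$-fixed points. They correspond to sequences $I_1,
\ldots, I_k$ of disjoint two-element subsets of $\{1, \ldots, n\}$.
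Put $\sigma_h \coloneqq \sum_{i \in I_h} x_i$ and $\sigma_0 \coloneqq
0$, and define
\begin{equation} \label{eq:sum}
  E_{k,l}(x_1, \ldots, x_n) \coloneqq \sum_{I_1, \ldots, I_k} \prod_{h=1}^k \Bigg( f_{a_h}(\sigma_h - \sigma_{h-1}) \prod_{i \in I_h} \; \prod_{m \notin I_1 \cup \cdots \cup I_h} f(x_m - x_i) \Bigg).
\end{equation}
In particular $E_{0,l} = 1$. The arguments in each summand are the
tangent weights at the fixed point, and $\sigma_h - \sigma_{h-1}$ is
the normal weight of the $h$-th exceptional divisor. So the
localization formula \cite{AB84} for the proper map $\pi\colon \tilde
P_k(V) \to \wedge^2 V$, applied in each degree, reads
\begin{equation} \label{eq:localization}
  \pi_* \cE(\tilde P_k(V)) = E_{k,l}(x) \prod_{i < j} (x_i + x_j) \quad \text{in} \quad H^*_\sT(\wedge^2 V) = \bC[[x_1, \ldots, x_n]].
\end{equation}
For $k \ge 1$, grouping the terms of \eqref{eq:sum} by $I_1$ gives
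\begin{equation} \label{eq:recursion}
  E_{k,l}(x) = \sum_{i < j} f_{kn}(x_i + x_j) \prod_{m \neq i,j} f(x_m - x_i) f(x_m - x_j) \cdot E_{k-1,l}\Big(\big(x_m - \tfrac{x_i + x_j}{2}\big)_{m \neq i,j}\Big).
\end{equation}

\subsection{}

\begin{definition}
  A symmetric meromorphic function $G$ of $x_1, \ldots, x_r$, with $r
  \ge 2$, is {\it $k$-admissible} if:
  \begin{enumerate}
  \item it is invariant under $x_1 \mapsto x_1 + 1$, and is multiplied
    by $y^{2k}$ under $x_1 \mapsto x_1 + \tau$;
  \item $G \cdot \prod_{i < j} \theta(x_i + x_j)$ is entire.
  \end{enumerate}
  Its {\it residue} is the meromorphic function
  \[ RG(v; x_3, \ldots, x_r) \coloneqq \big(\theta(x_1 + x_2)\, G\big)\big|_{x_1 = v,\ x_2 = -v}. \]
\end{definition}

\begin{lemma} \label{lem:unique}
  If $k \ge 1$, a $k$-admissible function is determined by its
  residue.
\end{lemma}

\begin{proof}
  Suppose $RG = 0$. By symmetry and quasi-periodicity, $G$ is entire.
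  Expand it as $\sum_j G_j e^{2\pi i j x_1}$. The shift by $\tau$
  gives $(q^j - y^{2k}) G_j = 0$. Since $2kz \notin \Lambda$, all
  $G_j$ vanish.
\end{proof}

\subsection{}

\begin{proposition} \label{prop:admissible}
  For $k \ge 1$, the function $E_{k,l}$ is $k$-admissible, and
  \begin{equation} \label{eq:R}
    RE_{k,l} = -\theta(z) \prod_{m \ge 3} f(x_m - v) f(x_m + v) \cdot E_{k-1,l}(x_3, \ldots, x_n).
  \end{equation}
\end{proposition}

\begin{proof}
  Symmetry is clear. Write a summand of \eqref{eq:sum} as a product of
  factors $f_a(w)$, where the $w$ are linear forms in $x$. We claim
  that $\sum a w = 2k \sum_i x_i$. To see this, use
  \eqref{eq:recursion}, and put $\sigma = x_i + x_j$ and $\sigma' =
  \sum_{m \neq i,j} x_m$. By induction the sum is
  \[ kn\sigma + \big(2\sigma' - (n-2)\sigma\big) + (k-1)\big(2\sigma' - (n-2)\sigma\big) = 2k(\sigma + \sigma'). \]
  Every $w$ takes integer values on $\bZ^n$ and on $(\frac12, \ldots,
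  \frac12)$. For any such vector $\epsilon$, \eqref{eq:f} now gives
  \begin{equation} \label{eq:shift}
    E_{k,l}(x + \epsilon) = E_{k,l}(x), \qquad E_{k,l}(x + \tau\epsilon) = y^{2k \sum_i \epsilon_i} E_{k,l}(x).
  \end{equation}

  The poles of $N \coloneqq E_{k,l} \prod_{i<j} \theta(x_i + x_j)$ lie
  on hyperplanes $\{w = \lambda\}$ with $\lambda \in \Lambda$. Each
  $w$ has a coefficient equal to $1$, so each such hyperplane is a
  $\Lambda^n$-translate of $\{w = 0\}$. By quasi-periodicity, $N$ is
  therefore entire once it is holomorphic near $x = 0$. There it is a
  convergent series divided by a product of linear forms. By
  \eqref{eq:localization} this quotient is a formal power series, so
  it is holomorphic. This proves admissibility.

  The only form $w$ proportional to $x_1 + x_2$ is $\sigma_1$ for $I_1
  = \{1, 2\}$. So only the term $(i, j) = (1, 2)$ of
  \eqref{eq:recursion} contributes to the residue. The value of
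  $\theta(u) f_a(u)$ at $u = 0$ is $-\theta(z)$ for every $a$, and
  \eqref{eq:R} follows.
\end{proof}

\subsection{}

Formula \eqref{eq:R} lowers $k$ when two variables add up to $0$. The
next lemma lowers $l$ when two variables add up to $z$. The duality
will exchange these two recursions.

\begin{lemma} \label{lem:cancel}
  For $k \ge 0$ and $l \ge 1$,
  \begin{equation} \label{eq:cancel}
    E_{k,l}(x_1, \ldots, x_{n-2}, u, z - u) = E_{k,l-1}(x_1, \ldots, x_{n-2}).
  \end{equation}
\end{lemma}

\begin{proof}
  For $k = 0$ both sides are $1$. Let $k \ge 1$, fix a general $u$,
  and let $G(x_1, \ldots, x_{n-2})$ be the left hand side. It is
  well-defined by Proposition~\ref{prop:admissible}, because
  $\theta(z) \neq 0$. It is symmetric and has the quasi-periodicity of
  a $k$-admissible function. Its poles are at most simple, and lie
  where one of
  \[ x_i + x_j, \qquad x_i + u, \qquad x_i + z - u \]
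  belongs to $\Lambda$.

  Apply \eqref{eq:R} to the pair of variables $(u, x_i)$. In the
  product, the variable $z - u$ contributes $f(z - 2u) f(z) = 0$. All
  other factors are finite at a general point of $\{x_i + u = 0\}$. So
  $G$ has no pole there, nor along its translates. The same holds for
  $x_i + z - u$, by exchanging $u$ and $z - u$. Hence $G$ is
  $k$-admissible.

  Now apply \eqref{eq:R} to the pair $(x_1, x_2)$. The variables $u$
  and $z - u$ contribute
  \[ f(u - v) f(z - u + v) \cdot f(u + v) f(z - u - v) = 1 \]
  to the product, by \eqref{eq:f}. By induction on $k$,
  \[ RG = -\theta(z) \prod_{m=3}^{n-2} f(x_m - v) f(x_m + v) \cdot E_{k-1,l-1}(x_3, \ldots, x_{n-2}) = RE_{k,l-1}. \]
  Lemma~\ref{lem:unique} gives $G = E_{k,l-1}$.
\end{proof}

\subsection{}

\begin{theorem}[Duality] \label{thm:duality}
  For all $k, l \ge 0$,
  \begin{equation} \label{eq:duality}
    E_{k,l}(x_1, \ldots, x_n) = E_{l,k}\Big(\frac z2 - x_1, \ldots, \frac z2 - x_n\Big) \prod_{i < j} f(x_i + x_j).
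  \end{equation}
\end{theorem}

\begin{proof}
  We first show that, for $k \ge 1$, the case $(k - 1, l)$ implies the
  case $(k, l)$. Let $G$ be the right hand side of \eqref{eq:duality}.
  It is symmetric and $1$-periodic. Under $x_1 \mapsto x_1 + \tau$ it
  is multiplied by
  \[ y^{-2l} \cdot y^{n-1} = y^{2k}. \]
  The factor $E_{l,k}$ has at most simple poles, along $z - x_i - x_j
  \in \Lambda$. These are canceled by the numerators $\theta(x_i + x_j
  - z)$ of the factors $f(x_i + x_j)$. So $G$ is $k$-admissible.

  At $x_1 = v$ and $x_2 = -v$, the first two arguments of $E_{l,k}$
  add up to $z$. Lemma~\ref{lem:cancel} therefore gives
  \[ RG = -\theta(z) \prod_{m \ge 3} f(x_m + v) f(x_m - v) \cdot E_{l,k-1}\Big(\frac z2 - x_3, \ldots, \frac z2 - x_n\Big) \prod_{3 \le i < j} f(x_i + x_j). \]
  By the case $(k - 1, l)$, this is the right hand side of
  \eqref{eq:R}. So $G = E_{k,l}$ by Lemma~\ref{lem:unique}.

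  The case $(0, 0)$ reads $1 = 1$. The step above then proves all
  cases $(k, 0)$, that is,
  \begin{equation} \label{eq:full-space}
    E_{k,0}(x) = \prod_{i < j} f(x_i + x_j).
  \end{equation}
  Together with $f(z - u) f(u) = 1$, this gives all cases $(0, l)$.
  The step above now proves every case.
\end{proof}

\subsection{}

We now let $z$ vary. Formula \eqref{eq:sum} is meromorphic in $(x,
z)$, and the identities proved so far hold as identities of
meromorphic functions.

\begin{proposition} \label{prop:entire}
  $E_{k,l}(x) \prod_{i<j} \theta(x_i + x_j)$ is entire in $(x, z)$.
\end{proposition}

\begin{proof}
  This is clear for $k = 0$, and follows from \eqref{eq:full-space}
  for $l = 0$. Let $k, l \ge 1$ and use induction on $k + l$. By
  \eqref{eq:sum} and Proposition~\ref{prop:admissible}, the only
  possible polar divisors are $\{z = z_0\}$ with $a_h z_0 \in \Lambda$
  for some $h$. We may assume $z_0 \notin \Lambda$, because
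  $\theta(z)/\theta(a_h z)$ is regular on $\Lambda$.

  Suppose there is a pole of order $p \ge 1$ along $\{z = z_0\}$. Then
  \[ \rho(x) \coloneqq \big((z - z_0)^p E_{k,l}\big)\big|_{z = z_0} \]
  is nonzero, symmetric and quasi-periodic, with at most simple poles
  along $x_i + x_j \in \Lambda$. By induction the right hand side of
  \eqref{eq:R} has no pole along $\{z = z_0\}$. So $R\rho = 0$, and
  $\rho$ is entire.

  At most one integer $j$ satisfies $q^j = e^{4\pi i k z_0}$.
  Expanding in Fourier series in every variable, as in
  Lemma~\ref{lem:unique}, shows that $\rho$ is a constant multiple of
  $e^{2\pi i j (x_1 + \cdots + x_n)}$. In particular $\rho$ vanishes
  nowhere.

  On the other hand, multiply \eqref{eq:cancel} by $(z - z_0)^p$ and
  let $z \to z_0$, with $u$ and the $x_i$ general. Since $\theta(z_0)
  \neq 0$, the left hand side tends to $\rho(x_1, \ldots, x_{n-2}, u,
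  z_0 - u)$. By induction the right hand side tends to $0$. This is a
  contradiction.
\end{proof}

\subsection{}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
  All three properties pass to products. For a linear subspace of
  dimension $r$ they follow from $E_L = f^r$ and \eqref{eq:f}; the
  third reads $f(t)^r = f(z - t)^{M - r} f(t)^M$.

  Let $C = P_k(V)$. The scalars in $\sT$ act on $\wedge^2 V$ through
  the square of the scaling action. Comparing \eqref{eq:EC} with
  \eqref{eq:localization} gives
  \[ E_C(t) = E_{k,l}(t/2, \ldots, t/2). \]
  The individual terms of \eqref{eq:sum} are singular on this line,
  but their sum restricts to it by
  Proposition~\ref{prop:admissible}. Now \ref{it:entire} follows from
  Proposition~\ref{prop:entire}, \ref{it:periodic} is \eqref{eq:shift}
  for $\epsilon = (\frac12, \ldots, \frac12)$, and \ref{it:dual} is
  Theorem~\ref{thm:duality}.
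\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Example: linear sections}
\label{sec:linear-sections}

\subsection{}
\label{sec:dimensions}

Let $k, l \ge 1$, and take $C_1 = P_k(V)$ and $C_2 = W^\perp$. Then $X
= X_W$, $Y = Y_W$ and $\nu = kn - \dim W$. The dimensions are
\[ \dim X_W = 2kl - 1 + \nu, \qquad \dim Y_W = 2kl - 1 - \nu, \]
where a negative dimension means that the variety is empty.

\begin{proof}[Proof of Corollary~\ref{cor:double-mirrors}]
  Here $\nu = 0$, so Theorem~\ref{thm:main} gives the equality,
  holomorphy in $z$ and integrality. Only non-negative powers of $q$
  occur in \eqref{eq:class}. With the transformation law recalled in
  \S\ref{sec:singular}, this says that $\Ell(X_W)$ is a weak Jacobi
  form.
\end{proof}

\subsection{}

\begin{example}
  For $k = 1$ and $\nu = 0$, the variety $X_W$ is a smooth section of
  $\Gr(2, n)$ by $n$ hyperplanes. Its partner $Y_W \subset \bP^{n-1}$
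  is cut out by the principal Pfaffians of size $n - 1$ of a skew $n
  \times n$ matrix of linear forms. For $n \ge 11$ it is singular in
  codimension $7$. The corollary identifies its singular elliptic
  genus with the ordinary elliptic genus of $X_W$.
\end{example}

\subsection{}

\begin{corollary}
  Suppose $\nu > 1$, and let $y \neq 1$ be a $\nu$-th root of unity.
  \begin{enumerate}
  \item If $\nu \ge 2kl$, then $\Ell(X_W) = 0$.
  \item If $\nu = 2kl - 1$, then $\Ell(X_W)$ is independent of $q$ and
    equals the degree of $\bP(P_l(V^\vee))$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By \S\ref{sec:dimensions}, $Y_W$ is empty in the first case. In the
  second case it is a reduced zero-dimensional linear section of
  $\bP(P_l(V^\vee))$. Apply Theorem~\ref{thm:main} with $N = \nu$.
\end{proof}

For instance, a general section of $\Gr(2, 7)$ by four hyperplanes is
a Fano sixfold of index $3$. Its level $3$ elliptic genus is the
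constant $14$.

\section{Example: joins and intersections}
\label{sec:joins}

\subsection{}

In the setting of \S\ref{sec:setup}, let $(k_i, l_i)$ range over the
Pfaffian factors of both $C_1$ and $C_2$. Since $\dim P_k(V) =
\kappa(P_k(V)) + 2kl$,
\[ \dim X = 2\sum_i k_i l_i - 1 + \nu, \qquad \dim Y = 2\sum_i k_i l_i - 1 - \nu. \]

\subsection{}

\begin{example}
  Take $C_1 = P_k(V) \times P_{k'}(V')$, where $\dim V' = n' = 2k' +
  2l' + 1$, and let $C_2$ be linear of codimension $kn + k'n'$. Then
  $X$ is a Calabi--Yau linear section of the join of two Pfaffian
  varieties, and $Y$ is the dual section of the join of their duals.
  Both have dimension $2kl + 2k'l' - 1$, and $\Ell(X) = \Ell(Y)$.
\end{example}

\subsection{}

\begin{example}
  Neither cone needs to be linear. In a space of dimension $21$, take
  \[ C_1 = P_1(\bC^7), \qquad C_2 = P_1(\bC^5) \times \bC^9 \subset \wedge^2 \bC^5 \oplus \bC^{11}. \]
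  The indices are $7$ and $14$, so $\nu = 0$. Then $X$ is the
  intersection of $\Gr(2, 7)$ with a cone over $\Gr(2, 5)$, and $Y$ is
  the intersection of $\bP(P_2(\bC^7))$ with another cone over $\Gr(2,
  5)$. These Calabi--Yau fivefolds have the same elliptic genus.
\end{example}

\phantomsection
\addcontentsline{toc}{section}{References}

\begin{small}
\begin{thebibliography}{BEHT15}

\bibitem[AB84]{AB84}
M.~F. Atiyah and R.~Bott.
The moment map and equivariant cohomology.
{\it Topology} 23, 1984.

\bibitem[BC09]{BC09}
L.~Borisov and A.~C\u{a}ld\u{a}raru.
The Pfaffian--Grassmannian derived equivalence.
{\it J. Algebraic Geom.} 18, 2009.

\bibitem[BEHT15]{BEHT15}
F.~Benini, R.~Eager, K.~Hori and Y.~Tachikawa.
Elliptic genera of 2d $\mathcal{N} = 2$ gauge theories.
{\it Comm. Math. Phys.} 333, 2015.

\bibitem[BL03]{BL03}
L.~Borisov and A.~Libgober.
Elliptic genera of singular varieties.
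{\it Duke Math. J.} 116, 2003.

\bibitem[BL19]{BL19}
L.~Borisov and A.~Libgober.
Stringy $E$-functions of Pfaffian--Grassmannian double mirrors.
{\it Algebr. Geom.} 6, 2019.

\bibitem[DP76]{DP76}
C.~De Concini and C.~Procesi.
A characteristic free approach to invariant theory.
{\it Adv. Math.} 21, 1976.

\bibitem[Hir88]{Hi88}
F.~Hirzebruch.
Elliptic genera of level $N$ for complex manifolds.
In {\it Differential Geometrical Methods in Theoretical Physics}.
Kluwer, 1988.

\bibitem[Hor13]{Ho13}
K.~Hori.
Duality in two-dimensional $(2,2)$ supersymmetric non-Abelian gauge
theories.
{\it J. High Energy Phys.}, 2013.

\bibitem[HT07]{HT07}
K.~Hori and D.~Tong.
Aspects of non-Abelian gauge dynamics in two-dimensional
$\mathcal{N} = (2,2)$ theories.
{\it J. High Energy Phys.}, 2007.

\bibitem[JLX21]{JLX21}
Q.~Jiang, N.~C. Leung and Y.~Xie.
Categorical Pl\"ucker formula and homological projective duality.
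{\it J. Eur. Math. Soc.} 23, 2021.

\bibitem[Kle74]{Kl74}
S.~L. Kleiman.
The transversality of a general translate.
{\it Compositio Math.} 28, 1974.

\bibitem[Kor82]{Ko82}
V.~E. Korepin.
Calculation of norms of Bethe wave functions.
{\it Comm. Math. Phys.} 86, 1982.

\bibitem[KP21]{KP21}
A.~Kuznetsov and A.~Perry.
Categorical joins.
{\it J. Amer. Math. Soc.} 34, 2021.

\bibitem[Kuz06]{Ku06}
A.~Kuznetsov.
Homological projective duality for Grassmannians of lines.
arXiv preprint, 2006.

\bibitem[Liu24]{Liu24}
H.~Liu.
Invariance of elliptic genus under wall-crossing.
arXiv preprint, 2024.

\bibitem[MZ05]{MZ05}
X.~Ma and J.~Zhou.
Elliptic genera of complete intersections.
{\it Internat. J. Math.} 16, 2005.

\bibitem[R{\o}d00]{Ro00}
E.~A. R{\o}dland.
The Pfaffian Calabi--Yau, its mirror, and their link to the
Grassmannian $G(2,7)$.
{\it Compositio Math.} 122, 2000.

\bibitem[RS19]{RS19}
J.~V. Rennemo and E.~Segal.
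Hori-mological projective duality.
{\it Duke Math. J.} 168, 2019.

\bibitem[RW20]{RW20}
R.~Rim\'anyi and A.~Weber.
Elliptic classes of Schubert varieties via Bott--Samelson resolution.
{\it J. Topol.} 13, 2020.

\bibitem[Tha99]{Th99}
M.~Thaddeus.
Complete collineations revisited.
{\it Math. Ann.} 315, 1999.

\bibitem[Wae08]{Wa08}
R.~Waelder.
Equivariant elliptic genera and local McKay correspondences.
{\it Asian J. Math.} 12, 2008.

\end{thebibliography}
\end{small}

\end{document}
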